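\documentclass[authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{applemma}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\unmixed}{\mathbf{unmixed}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}

\title{Degree Bounds for Triangular Representations via Multiplication Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sz\'ant\'o's algorithm represents the radical of an arbitrary polynomial ideal by squarefree regular chains.
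Amzallag, Sun, Pogudin and Vo bounded the degrees of the polynomials it computes and the number of chains it returns.
We give short proofs of both bounds, with smaller constants.
The degree bound is obtained by measuring an element of a quotient algebra by its multiplication matrix instead of its coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $f_0,\ldots,f_r\in k[x_1,\ldots,x_n]$ have degree at most $d$.
Many algorithms need a description of the radical of the ideal $(f_0,\ldots,f_r)$, and their cost depends on the degrees in this description.
Generators of the radical may need doubly exponential degree \citep{Chistov}.
Geometric resolutions \citep{Lecerf} and triangular decompositions avoid generators and admit singly exponential bounds.

For a single triangular set, such bounds were found by \citet{GM} and \citet{DS}.
An algorithm that decomposes an arbitrary system is due to \citet{Sz97,Sz99}, who stated the bound $d^{O(m^2)}$, where $m$ is the largest codimension of a component.
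\citet{ASPV} noticed that her argument overlooks redundant components, and they proved an explicit bound of the form $d^{O(m^3)}$.
Later, \citet{PS} reached much smaller degrees with a different, randomized algorithm.
For Sz\'ant\'o's algorithm itself, we know of no other proof of the bound of \citet{ASPV}.

In this paper we give a shorter proof of their two main results, in the following slightly stronger form.

\begin{mainresult}[Theorem~\ref{thm:degree}]
Let $d\ge2$ and $D=d^m$. Every polynomial that occurs in a run of Sz\'ant\'o's algorithm on $f_0,\ldots,f_r$, the output included, has degree at most
\begin{equation}\label{eq:main}
4n\cdot 75^m\,(D^2+2D)^m\,D^{m(m+1)/2}\,\max\{r,\,4(D+1)^m\}.
\end{equation}
If $m\ge2$ and $r\le d^m$, this is at most $nd^{(\frac12+\epsilon)m^3}$, where $\epsilon=\frac{7}{2m}+\frac{10}{m^2\log d}<5$.
\end{mainresult}

\begin{mainresult}[Theorem~\ref{thm:components}]
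The decomposition specified as the output of the algorithm consists of at most $\binom nm(d^m+1)^m$ squarefree regular chains.
\end{mainresult}

Like the earlier analyses, ours follows the recursion of the algorithm down and then back up.
The difference lies in what is measured.
\citet{ASPV} measure an element of a quotient algebra by its coordinates, so every product brings in structure constants and their denominators.
To control these, they use a product estimate from Sz\'ant\'o's thesis, a lemma on denominators, matrix formulas for pseudoremainders and a separate bound for the structure constants. They then solve two inhomogeneous recurrences.

We measure an element by its whole multiplication matrix.
This quantity is subadditive on products, with no correction term.
A pseudo-inverse becomes an adjugate, and extending a chain amounts to writing down a companion matrix.
One elementary lemma (Lemma~\ref{lem:size}) then replaces the four tools listed above, and the bound appears as a product with one factor for each stage of the recursion.

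The Appendix, which is not needed for the main results, shows that the same measure also recovers the order $d^{O(m^2)}$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$.
The \emph{height} of a polynomial is the largest of its degrees in the individual variables.
We distinguish \emph{parameters} $u=(u_1,\ldots,u_l)$, \emph{leaders} $z_1<z_2<\cdots$, and \emph{auxiliary} variables introduced by the algorithm. We write $K=k(u)$.

\begin{definition}
A \emph{chain} of length $s\ge0$ is a sequence $\Lambda=(q_1,\ldots,q_s)$ in which $q_i\in k[u,z_1,\ldots,z_i]$ has degree $e_i>0$ in $z_i$ and its leading coefficient $\lc(q_i)$ with respect to $z_i$ lies in $k[u]$.
We put $\Lambda_j=(q_1,\ldots,q_j)$ and
\[
\Rep(\Lambda)=(q_1,\ldots,q_s):(\lc(q_1)\cdots\lc(q_s))^\infty .
\]
The set of minimal primes of $\Rep(\Lambda)$ is denoted by $\Ass(\Lambda)$.
The chain is \emph{squarefree} if each $q_i$ is squarefree over the residue field of each prime in $\Ass(\Lambda_{i-1})$.
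\end{definition}

Such sequences are regular chains, and they are the only regular chains that the algorithm handles.
The primes in $\Ass(\Lambda)$ meet $k[u]$ only in $0$, and $\Rep(\Lambda)$ is radical when $\Lambda$ is squarefree \citep[Proposition~5.8 and Corollary~7.3]{Hubert}.

\begin{definition}
The algebra of $\Lambda$ is $A(\Lambda)=K[z_1,\ldots,z_s]/(q_1,\ldots,q_s)$; in particular, $A(\varnothing)=K$.
\begin{itemize}[itemsep=2pt]
\item Its \emph{standard basis} consists of the $e_1\cdots e_s$ monomials $z^\alpha$ with $\alpha_i<e_i$ for all $i$.
\item For $a\in A(\Lambda)$, we denote by $L_a$ the matrix of multiplication by $a$ in this basis. The \emph{multiplication table} $M(\Lambda)$ is the collection of the matrices of the basis monomials.
\item The \emph{pseudo-inverse} of a unit $a$ is $\bar a=\det(L_a)\,a^{-1}$. By Cramer's rule, its coordinates are cofactors of $L_a$, and this is how it is computed.
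\end{itemize}
\end{definition}

A polynomial over $A(\Lambda)$ is stored in \emph{normal form}, that is, with its coefficients expanded in the standard basis.
Its \emph{denominator} is the least common denominator in $k[u]$ of all the coordinates, and its \emph{numerator} is the product of the denominator and the normal form.
Both count as polynomials occurring in the computation.
Other ways of handling denominators are treated in Remark~\ref{rem:fractionfree}.

\section{Outline of Sz\'ant\'o's algorithm}\label{sec:algorithm}

Our description, including the references to Sz\'ant\'o's thesis, follows \citet[Sections~3 and~4]{ASPV}.

\begin{algo}[Triangular decomposition]\label{alg:main}
For each $1\le s\le m$ and each choice of $s$ leaders among $x_1,\ldots,x_n$, the other variables being the parameters, do the following.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Using the generalized resultants of \citet{Canny}, compute a chain $\Delta$ of length $s$ such that $\Rep(\Delta)$ lies in every prime component of $\sqrt{(f_0,\ldots,f_r)}$ that has codimension $s$ and meets $k[u]$ only in $0$.
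\item Compute $M(\Delta)$.
\item Output the chains returned by $\unmixed(\Delta,f,1)$, where $f=\sum_{j=0}^r f_jx_{n+1}^j$.
\end{enumerate}
\end{algo}

Like \citet{ASPV}, we regard Step~(a) as a single operation and use one fact about it \citep[Corollary~4.1.5]{Sz99}:
\begin{equation}\label{eq:stepa}
\text{the polynomials of a chain of length $s$ computed in Step~(a) have height at most $d^s$.}
\end{equation}
Two further conventions are also those of their proofs.
First, chains longer than $m$, for which Step~(a) imposes no condition, are not formed. If they are formed, $m$ should be read as the greatest length used.
Second, $f$ is passed as it stands. The effect of first reducing it modulo $\Delta$ is discussed at the end of the Appendix.

\medskip\noindent\textbf{Specification of $\unmixed$.}
The input consists of a chain $\Delta$, its table, and polynomials $f,h$ in the parameters, leaders and auxiliary variables.
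The output consists of squarefree chains $\Lambda$, with their tables, such that the sets $\Ass(\Lambda)$ partition
$\{P\in\Ass(\Delta)\mid f\equiv0,\ h\not\equiv0 \bmod P\}$.

\begin{algo}[Function $\unmixed(\Delta_s,f,h)$, where $\Delta_s=(g_1,\ldots,g_s)$]\label{alg:unmixed}
We call $s$ the \emph{level}.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item If $s=0$, return the empty chain if $f=0$ and $h\neq0$, and return nothing otherwise.
\item Put $g=g_s$, $z=z_s$, $e=\deg_zg$, and compute $M(\Delta_{s-1})$. Perform Steps~(c) and~(d) for all $1\le i\le e$ and $\mathbf v\in\{0,\ldots,e\}^6$.
\item Work over $A(\Delta_{s-1})$, with new auxiliary variables $y,y',w$. Put
\[
P_t=f+\sum_{\nu=1}^{i+t-2}y^\nu g^{(\nu)},\qquad P_{t+3}=P_t+y'h\qquad(t=1,2,3).
\]
For $j<e$, let $S_{t,j}$ be the $j$-th subresultant of $g$ and $P_t$ with respect to $z$; its coefficients are minors of the Sylvester matrix. Put $S_{t,e}=g$, and let $c_{t,j}$ be the coefficient of $z^j$ in $S_{t,j}$.
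Let $\phi$ be the linear combination of all $c_{t,j}$ with $j<v_t$, with coefficients $1,w,w^2,\ldots$, and let $\psi=c_{1,v_1}\cdots c_{6,v_6}$.
\item Call $\unmixed$ on $\Delta_{s-1}$ and the numerators of $\phi$ and $\psi$. For each chain $\Lambda$ returned, work over $A(\Lambda)$ as follows.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item For $1\le t\le 6$, compute a \emph{generalized gcd} $G_t\in A(\Lambda)[z]$. This means that $\lc(G_t)$ is a unit and that, modulo every prime of $A(\Lambda)$, $G_t$ is a gcd of $g$ and the coefficients of $P_t$ with respect to the auxiliary variables. It is obtained from the normal form of $S_{t,v_t}$ by giving the auxiliary variables suitable values in $k$ and reducing modulo $\Lambda$.
\item Put $\widetilde G_t=\overline{\lc(G_t)}\cdot G_t$, so that $\lc(\widetilde G_t)\in K\setminus\{0\}$.
\item Pseudo-divide $p_1=\widetilde G_1\widetilde G_3\widetilde G_5^2$ by $p_2=\widetilde G_2^2\widetilde G_4\widetilde G_6$, and let $q$ be the numerator of the quotient.
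\item If $\deg_zq>0$, output the chain $\Lambda\cup\{q\}$ and its table. The table is found by pseudo-dividing the products of two basis monomials by $q$.
\end{enumerate}
\end{enumerate}
\end{algo}

We will need the inequality
\begin{equation}\label{eq:degq}
\deg_zp_1-\deg_zp_2\le\deg_zg .
\end{equation}
To check it, work modulo a prime of $A(\Lambda)$ and take a root of $g$ of multiplicity $a$.
Let $b$ be the order of $f$ at this root, and let $b'$ be the smaller of the orders of $f$ and $h$.
The order of $\gcd(g,\ldots,g^{(j)},f)$ is $\max\{a-j,0\}-\max\{a-b-j,0\}$, and including $h$ replaces $b$ by $b'$.
Taking second differences in $j$, we find that $p_1/p_2$ has order $[i=a-b']-[i=a-b]\le1$, where a bracket is $1$ if its condition holds and $0$ otherwise. Summing over the roots gives \eqref{eq:degq}.

\begin{remark}\label{rem:repair}
The order just computed can be $-1$, for example when $g=z^2$, $f=z$, $h=1$ and $i=1$.
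So the formula with six gcds, as printed by \citet{ASPV}, can fail to meet the specification at multiple roots.
A remedy is to drop the index $i$, use only the two polynomials $P_1=g'f$ and $P_2=g'(f+y'h)$, and take $p_t=\widetilde G_t$.
Then $p_1/p_2$ has order $\min\{1,b\}-\min\{1,b'\}$, which is $1$ at the roots where $f=0$ and $h\ne0$, and $0$ at the others.

Section~\ref{sec:degrees} bounds whatever the steps produce and does not use the specification.
It applies unchanged to both versions. Indeed, if the input has degree at most $D$ in $z$, then in both versions $\phi$ and $\psi$ have degree at most $12D$ in the coefficients of $f,g,h$, each $p_t$ has at most four factors, and \eqref{eq:degq} holds.
\end{remark}

\section{Bounds for degrees}\label{sec:degrees}

We apply the usual height of a family of rational functions to the entries of multiplication matrices.

\begin{definition}
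Let $X\subset A(\Lambda)$ be finite. The \emph{size} $\sz X$ is the least $\theta\ge0$ for which there is a nonzero $\delta\in k[u]$ such that $\delta$ and all entries of the matrices $\delta L_a$, $a\in X$, are polynomials of height at most $\theta$.
We call such a $\delta$ a \emph{witness} for $X$.
The size of a polynomial over $A(\Lambda)$ is the size of its set of coefficients.
\end{definition}

The coordinates of $a$ form a column of $L_a$. Hence the coordinates of a polynomial $p$ over $A(\Lambda)$ form a subset of $K$ of size at most $\sz p$, and the numerator and denominator of $p$ have degree at most $\sz p$ in each parameter.
Two rescalings do not increase the size:
\begin{itemize}[itemsep=2pt]
\item passing from $p$ to its numerator: the denominator $\eta$ divides a witness $\delta$, and we replace $\delta$ by $\delta/\eta$;
\item dividing $X$ by a nonzero $c\in X\cap K$: we replace $\delta$ by $\delta c$, which is an entry of $\delta L_c$.
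\end{itemize}

Fix an integer $D\ge2$. We denote by $\mu(\Lambda)$ the size in $A(\Lambda)$ of the set of all monomials $z^\alpha$ of degree at most $D$ in each leader. In particular, $\mu(\varnothing)=0$.

\begin{lemma}\label{lem:size}
Let $\Lambda$ be a chain and $N=\dim_KA(\Lambda)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item If every element of $Y$ is a polynomial over $k$ in the elements of $X_1,\ldots,X_j$, of degree at most $n_i$ in those of $X_i$, then $\sz Y\le\sum n_i\sz{X_i}$.
\item Take finitely many polynomials in $K[z_1,\ldots,z_s]$ of degree at most $D$ in each leader, whose coefficients together have size at most $\theta$. Their images in $A(\Lambda)$ form a set of size at most $\theta+\mu(\Lambda)$.
\item For a unit $a$, we have $\sz{\bar a}\le(N-1)\sz a$.
\item Let $p_1,p_2\in A(\Lambda)[z]$ satisfy $\lc(p_2)\in K$ and $\deg p_1-\deg p_2<j$, where $j\ge1$. Then all results of the pseudo-division of $p_1$ by $p_2$, intermediate or final, have size at most $\sz{p_1}+j\sz{p_2}$. This remains true after dividing them by $\lc(p_2)^i$ with $0\le i\le j$.
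\item If $\Lambda\cup\{q\}$ is a chain, then $\mu(\Lambda\cup\{q\})\le\mu(\Lambda)+D\sz q$, where $q$ is regarded as a polynomial over $A(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta_i$ be a witness for $X_i$ and put $\delta=\prod\delta_i^{n_i}$. The map $a\mapsto L_a$ is a homomorphism. So for $b\in Y$, the matrix $\delta L_b$ is a $k$-linear combination of products that contain, for each $i$, exactly $n_i$ factors of the form $\delta_iI$ or $\delta_iL_a$ with $a\in X_i$.

(b) The images are bilinear in the coefficients and the monomials, so (a) applies.

(c) If $\delta$ is a witness for $a$, then $\delta^{N-1}L_{\bar a}=\adj(\delta L_a)$, whose entries are, up to sign, minors of order $N-1$.

(d) Put $c=\lc(p_2)$. Starting from $(Q,R)=(0,p_1)$, the division makes at most $j$ steps of the form
\[
(Q,R)\mapsto\bigl(cQ+\lc(R)z^\nu,\ cR-\lc(R)z^\nu p_2\bigr).
\]
All coefficients obtained, and also $c,\ldots,c^j$, have degree at most $1$ in the coefficients of $p_1$ and at most $j$ in those of $p_2$. Apply (a) and the second rescaling.

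(e) Let $z$ be the leader of $q$, and order the standard basis of $A(\Lambda\cup\{q\})$ by powers of $z$.
An element $a\in A(\Lambda)$ acts by the block diagonal matrix with blocks $L_a$, so subsets of $A(\Lambda)$ keep their size.
The element $z$ acts by the block companion matrix of $q/\lc(q)$. Its blocks are $0$, $I$ and $-L_a$, where $a$ is a coefficient of $q/\lc(q)$.
Hence $\sz z\le\sz{q/\lc(q)}\le\sz q$, and (a) gives the claim.
\end{proof}

\begin{theorem}\label{thm:unmixed}
Let $\Delta=(g_1,\ldots,g_m)$ be a chain of height at most $D$, and let $T\ge4(D+1)^m$.
Suppose that $f$ and $h$ have degree at most $D$ in each leader, degree at most $T$ in each parameter, and total degree at most $T$ in the auxiliary variables. Put
\[
H=75^m(D^2+2D)^mD^{m(m+1)/2}\,T.
\]
Then every polynomial occurring in the computation of $M(\Delta)$ or of $\unmixed(\Delta,f,h)$ has height at most $2H$ and total degree at most $H$ in the auxiliary variables.
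\end{theorem}

\begin{proof}
\emph{The input chain.}
By Lemma~\ref{lem:size}(b), $\sz{g_s}\le D+\mu(\Delta_{s-1})$.
Lemma~\ref{lem:size}(e) then gives $D+\mu(\Delta_s)\le(D+1)(D+\mu(\Delta_{s-1}))$, and so
\begin{equation}\label{eq:input}
D+\mu(\Delta_s)\le D(D+1)^s .
\end{equation}
Thus $\mu(\Delta_{s-1})$ and $\sz{g_s}$ are at most $T/4$ for $1\le s\le m$.
By Lemma~\ref{lem:size}(d), the computation of $M(\Delta_s)$ involves sizes at most $2\mu(\Delta_{s-1})+D\sz{g_s}\le H$.

\smallskip\emph{Going down.}
Put $\tau_s=(15D)^{m-s}T$. We show by descending induction that the arguments $f,h$ of every call at level $s$ satisfy the degree hypotheses with $\tau_s$ in place of $T$.

Consider such a call with $s\ge1$. The coefficients of $f,g_s,h$ with respect to $z_s$ and the auxiliary variables form a set $X\subset A(\Delta_{s-1})$, and $\sz X\le\tau_s+T/4\le\frac54\tau_s$ by Lemma~\ref{lem:size}(b).
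The Sylvester matrices have order at most $2D$, and $\psi$ has six factors.
So every coefficient computed in Step~(c) has degree at most $12D$ in the elements of $X$.
By Lemma~\ref{lem:size}(a), everything in this step has size at most $12D\cdot\frac54\tau_s=\tau_{s-1}$.

In the auxiliary variables, each $P_t$ has total degree at most $\tau_s+1$, and $\phi$ involves at most $6D$ powers of $w$. So the total degrees in these variables are at most $12D(\tau_s+1)\le\tau_{s-1}$.
Since normal forms have degree less than $D$ in each leader, the induction is complete.

\smallskip\emph{Going up.}
For a returned chain $\Lambda$, put $\sigma(\Lambda)=\tau_0+\mu(\Lambda)$.
Consider Step~(d) at level $s$, and write $\sigma=\sigma(\Lambda)$ and $N=\dim_KA(\Lambda)$.
By \eqref{eq:degq}, each member of a returned chain has degree at most $D$ in its leader, so $N\le D^{s-1}$.
The coordinates of $S_{t,v_t}$ over $\Delta_{s-1}$ have size at most $\tau_0$, and so do their $k$-linear combinations.
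Lemma~\ref{lem:size} now gives, in turn,
\begin{align*}
\sz{G_t}&\le\tau_0+\mu(\Lambda)=\sigma&&\text{by (b)},\\
\sz{\widetilde G_t}&\le(N-1)\sigma+\sigma=N\sigma&&\text{by (c) and (a)},\\
\sz{p_1},\ \sz{p_2}&\le4N\sigma&&\text{by (a)},\\
\sz q&\le4(D+2)N\sigma&&\text{by (d) with $j=D+1$}.
\end{align*}
The same bounds hold for the minors, partial products and partial remainders met on the way.
By (d), the computation of the new table involves sizes at most $2\mu(\Lambda)+D\sz q$.
By (e), $\sigma(\Lambda\cup\{q\})\le\sigma+D\sz q$.
Hence all sizes in this step, as well as $\sigma(\Lambda\cup\{q\})$, are at most
\begin{equation}\label{eq:up}
2\sigma+4D(D+2)N\sigma\le5(D+2)D^s\,\sigma(\Lambda).
\end{equation}
As $\sigma(\varnothing)=\tau_0$, no size in the whole computation exceeds
\[
(15D)^m\,T\cdot\prod_{s=1}^m5(D+2)D^s=H.
\]

This bounds the degrees in the parameters, and the degrees in the leaders are at most $4D$.
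The factor $2$ in the statement accounts for the work inside a single multiplication: when $ab$ is evaluated from the table, the terms being summed have size at most $\sz a+\sz b+\mu(\Lambda)\le2H$.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $f_0,\ldots,f_r\in k[x_1,\ldots,x_n]$ have degree at most $d$, where $d\ge2$.
Let $m\ge1$ be the largest codimension of a prime component of $\sqrt{(f_0,\ldots,f_r)}$, and put $D=d^m$.
Then the degree of every polynomial occurring in Algorithm~\ref{alg:main}, the output included, is at most \eqref{eq:main}.
In particular, it is at most the bound
\[
B(m,d)=5.2n\cdot242^m(D^2+2D)^mD^{m(m+1)/2}\left(\max\{D,r\}+7(D+2)^m(\log(D+2))^{m-1}\right)\log D
\]
of \citet[Theorem~4.4]{ASPV}.
If $m\ge2$ and $r\le d^m$, the degree is at most $nd^{(\frac12+\epsilon)m^3}$, where
\[
\epsilon=\frac7{2m}+\frac{10}{m^2\log d}.
\]
This function decreases in $m$ and in $d$, is at most $17/4$, and tends to $0$ as $m\to\infty$.
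\end{theorem}

\begin{proof}
Take $T=\max\{r,4(D+1)^m\}$.
By \eqref{eq:stepa}, Theorem~\ref{thm:unmixed} applies to every call made by Algorithm~\ref{alg:main}, and its bound increases with the length of the chain.
Adding the degrees in $x_1,\ldots,x_n$ and in the auxiliary variables, we obtain a total degree of at most $2nH+H\le4nH$, which is \eqref{eq:main}.
Since $\log D\ge1$, comparing the factors one by one gives $4nH\le B(m,d)$.

If $m\ge2$ and $r\le D$, then $T=4(D+1)^m$ and $D\ge4$, so $(D+1)(D+2)\le2D^2$. Therefore
\[
4H\le16\cdot150^mD^{3m+m(m+1)/2}\le2^{10m}d^{(m^3+7m^2)/2}=d^{(\frac12+\epsilon)m^3}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:fractionfree}
The proof of Lemma~\ref{lem:size} constructs a common denominator for each result. All our estimates hold for these denominators as well as for the least ones, so they do not depend on cancellation.

The bound $B(m,d)$ also holds for fraction-free arithmetic, in which every reduction and every product modulo $\Lambda$ is multiplied by the denominator $\delta$ constructed for $\mu(\Lambda)$.
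Lemma~\ref{lem:size}(b) is unaffected, and each product costs an extra $\mu(\Lambda)$.
Going down, the estimate becomes $12D(\tau_s+T/2)\le18D\tau_s$.
Going up, the pseudo-inverse is formed from $\delta L_{\lc(G_t)}$, so $\sz{\widetilde G_t}\le2(N-1)\sigma+2\sigma=2N\sigma$.
Then $\sz q\le4(D+2)(2N+1)\sigma\le12(D+2)N\sigma$, and the table costs at most $D\sz q+(D+3)\sigma$.
Thus the constants $15$ and $5$ become $18$ and $13$, and $18\cdot13<242$.
\end{remark}

\section{Bound for the number of components}

The count in \citet[Theorem~5.1]{ASPV} is $\binom nm((m+1)d^m+1)^m$.
We follow their argument, but use the dimension of $A(\Delta)$ in place of B\'ezout's inequality.
Like theirs, the proof rests on the specification of $\unmixed$ (see Remark~\ref{rem:repair}).

\begin{theorem}\label{thm:components}
Let $f_0,\ldots,f_r$ have degree at most $d$, and let $m$ be as above. With any procedure $\unmixed$ that meets the specification, Algorithm~\ref{alg:main} returns at most $\binom nm(d^m+1)^m$ chains.
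\end{theorem}

\begin{proof}
Let $\Delta$ be a chain of length $s$ from Step~(a).
The chains obtained from it correspond to disjoint nonempty subsets of $\Ass(\Delta)$.
Distinct elements of $\Ass(\Delta)$ give distinct maximal ideals of $A(\Delta)$, so there are at most $\dim_KA(\Delta)\le d^{ms}$ of them, by \eqref{eq:stepa}.
Every set of $s$ variables lies in a set of $m$ variables, so $\binom ns\le\binom nm\binom ms$. The total is therefore at most
\[
\sum_{s=1}^m\binom nsd^{ms}\le\binom nm(d^m+1)^m.\qedhere
\]
\end{proof}

\section*{Appendix}

The cubic exponent arises only from iterating \eqref{eq:up}.
Here we show that the iteration can be avoided if fractions are kept in lowest terms, as in Section~\ref{sec:prelim}, and the recursive calls meet the specification, as they do in the version of Remark~\ref{rem:repair}.
That a squarefree chain can be bounded independently of how it was computed is the point of \citet{DS}, and \citet{PS} apply it to their algorithm.
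Our argument uses traces, in the spirit of \citet{SS} and \citet{ABRW}.
We keep the notation of Theorem~\ref{thm:unmixed} and its proof.

\begin{applemma}
If $\Lambda$ is returned at level $s$ and $N=\dim_KA(\Lambda)$, then $\mu(\Lambda)\le3N\mu(\Delta_s)$.
\end{applemma}

\begin{proof}
The ideal $\Rep(\Lambda)$ is an intersection of primes containing $\Delta_s$. So $A(\Lambda)$ is a product of fields and a quotient of $A(\Delta_s)$. Let $\Tr$ denote the trace of $A(\Lambda)$ over $K$.

In $A(\Delta_s)$, the set of monomials of degree at most $3D$ in each leader has size at most $\theta=3\mu(\Delta_s)$. Let $\delta$ be a witness, let $a$ be one of these monomials, and let $\chi(\lambda)$ be the characteristic polynomial of $\delta a$ on $A(\Delta_s)$.
Give $\lambda$ weight $\theta$, any one parameter weight $1$, and the other parameters weight $0$.
Then $\chi$ has weighted degree $\theta\deg_\lambda\chi$, which is the least possible for a monic polynomial.
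Its monic factors over $K$ lie in $k[u][\lambda]$ by Gauss's lemma, and they have the same property because weighted degrees add.
One of them is the characteristic polynomial of $\delta a$ on $A(\Lambda)$.
Its second coefficient shows that $\delta\Tr(a)$ is a polynomial of height at most $\theta$.

Let $b,b'$ run over the standard basis of $A(\Lambda)$. The matrix $E=(\delta\Tr(bb'))$ is invertible, since $A(\Lambda)$ is a product of fields of characteristic zero.
For a monomial $a$ of degree at most $D$ in each leader, we have $EL_a=(\delta\Tr(abb'))$.
Hence $\det E$ and the entries of $\det(E)L_a=\adj(E)\,(\delta\Tr(abb'))$ are polynomials of height at most $N\theta$.
\end{proof}

By Lemma~A and \eqref{eq:input}, every chain returned at a level below $m$ satisfies $\mu(\Lambda)\le3D^{m-1}T/4\le\tau_0$.
So $\sigma(\Lambda)\le2\tau_0$ in \eqref{eq:up}, and $H$ can be replaced by $10(D+2)D^m\tau_0$.
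The bound \eqref{eq:main} becomes
\begin{equation}\label{eq:quadratic}
40n\cdot15^m(D+2)D^{2m}\max\{r,\,4(D+1)^m\},
\end{equation}
which is $nd^{3m^2+O(m)}$ for $r\le d^m$.

Finally, suppose that $f$ is reduced modulo $\Delta$ before the first call.
By Lemma~\ref{lem:size}(b) and \eqref{eq:input}, it suffices to multiply $T$, and hence \eqref{eq:quadratic}, by $D$.
For $m\ge2$ the result is still less than \eqref{eq:main}.

\begin{thebibliography}{99}

\bibitem[Alonso et~al.(1996)]{ABRW}
Alonso, M.-E., Becker, E., Roy, M.-F., W\"ormann, T., 1996. Zeros, multiplicities, and idempotents for zero-dimensional systems. In: Algorithms in Algebraic Geometry and Applications. Progr. Math. 143, Birkh\"auser, 1--15.

\bibitem[Amzallag et~al.(2019)]{ASPV}
Amzallag, E., Sun, M., Pogudin, G., Vo, T.~N., 2019. Complexity of triangular representations of algebraic sets. J. Algebra 523, 342--364. arXiv:1609.09824.

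\bibitem[Canny(1990)]{Canny}
Canny, J., 1990. Generalised characteristic polynomials. J. Symbolic Comput. 9, 241--250.

\bibitem[Chistov(2009)]{Chistov}
Chistov, A.~L., 2009. Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal. St. Petersburg Math. J. 20, 983--1001.

\bibitem[Dahan and Schost(2004)]{DS}
Dahan, X., Schost, \'E., 2004. Sharp estimates for triangular sets. In: Proc. ISSAC 2004. ACM, 103--110.

\bibitem[Gallo and Mishra(1991)]{GM}
Gallo, G., Mishra, B., 1991. Efficient algorithms and bounds for Wu--Ritt characteristic sets. In: Effective Methods in Algebraic Geometry. Progr. Math. 94, Birkh\"auser, 119--142.

\bibitem[Hubert(2003)]{Hubert}
Hubert, E., 2003. Notes on triangular sets and triangulation-decomposition algorithms I: Polynomial systems. In: Symbolic and Numerical Scientific Computation. LNCS 2630, Springer, 1--39.

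\bibitem[Lecerf(2003)]{Lecerf}
Lecerf, G., 2003. Computing the equidimensional decomposition of an algebraic closed set by means of lifting fibers. J. Complexity 19, 564--596.

\bibitem[Pogudin and Sz\'ant\'o(2018)]{PS}
Pogudin, G., Sz\'ant\'o, \'A., 2018. Irredundant triangular decomposition. In: Proc. ISSAC 2018. ACM. arXiv:1802.01624.

\bibitem[Sabia and Solern\'o(1995)]{SS}
Sabia, J., Solern\'o, P., 1995. Bounds for traces in complete intersections and degrees in the Nullstellensatz. Appl. Algebra Engrg. Comm. Comput. 6, 353--376.

\bibitem[Sz\'ant\'o(1997)]{Sz97}
Sz\'ant\'o, \'A., 1997. Complexity of the Wu--Ritt decomposition. In: Proc. PASCO '97. ACM, 139--149.

\bibitem[Sz\'ant\'o(1999)]{Sz99}
Sz\'ant\'o, \'A., 1999. Computation with polynomial systems. Ph.D. thesis, Cornell University.

\end{thebibliography}

\end{document}
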